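\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[round]{natbib}
\newcommand{\e}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kS}{\mathfrak{S}}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Adaptive regression on a Brownian path driving a hidden diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the regression of a real response on a Brownian path $W$ when the regression function is $g(X_1)$, where $X$ is an unobserved diffusion on a torus, driven by $W$. The dimension $d$ of $X$, its coefficients and $g$ are unknown. We construct one estimator, computable in $n^{2+o(1)}$ operations, that recovers the hidden state from conditional Hermite coefficients of the response. For $s$-Hölder coefficients and under a generic observability condition, its risk is $n^{-s/(2s+d+2)+o(1)}$, and this exponent is minimax. On the same classes no linear estimator, whether based on chaos, signatures or local averages, converges faster than a power of $\log n$. The same estimator has a polynomial rate for every real-analytic system, with no observability or ellipticity assumption.
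\end{abstract}

\section{Introduction}

A central question of functional data analysis is which nonlinear functionals of a curve can be estimated at a polynomial rate. We consider it in the model
\[
Y=m(W)+\varepsilon ,
\]
where $W$ is a standard Brownian motion on $[0,1]$ and $m$ is to be estimated from $n$ independent copies of $(Y,W)$.

Hölder continuity of $m$ is not enough. Local methods \citep{FV} are governed by small ball probabilities and have logarithmic rates; see \citet{Mas} for pointwise lower bounds. For the prediction risk, \citet{Liu} proves that the minimax rate over functionals that are Lipschitz on $L^2[0,1]$ is $(\log n)^{-3/2}$. Building on \citet{CT}, \citet{BK} use the Wiener--Itô expansion of $m(W)$ instead. They obtain polynomial rates when the expansion is finite, and rates of the form $\exp(-c\sqrt{\log n})$ when it is infinite with geometrically decreasing terms. Signature methods also expand $m$ in a fixed dictionary. Their polynomial rates require, for instance, a finite expansion \citep{Fer}, an exponentially small truncation error \citep{Hor}, or membership of the reproducing kernel space \citep{BKe}.

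Many functionals of interest have a structure that no fixed dictionary exploits. The path drives a dynamical system, and the response measures its final state:
\begin{equation}\label{sde}
m(W)=g(X_1),\qquad \D X_t=b(t,X_t)\,\D t+\sum_{k=1}^q\sigma_k(t,X_t)\,\D W^k_t,\qquad X_0=x_0 .
\end{equation}
Identifying an unknown nonlinear system from its response to white noise is the problem for which \citet{Wie} proposed chaos expansions. We study it when $X$ is never observed, its dimension and coefficients are unknown, and each experiment returns one noisy number. The chaos expansion of \eqref{sde} is infinite in general. Covering arguments bound the risk of a global least squares fit of the coefficients; see \citet{BG} for parametric equations. That fit is not convex, and a net of a Hölder ball at polynomial accuracy has $\exp(n^c)$ elements. Efficient methods with guarantees exist for special structures, such as bilinear systems whose output is recorded at every time \citep{Sat}. We know of no earlier estimator for the nonparametric model \eqref{sde} with both polynomial cost and a polynomial rate.

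We construct such an estimator. On Hölder classes of observable systems it attains the minimax exponent and adapts to the smoothness and to the hidden dimension (Theorems~\ref{upper} and~\ref{lower}). In particular its rate is $n^{-1/2+o(1)}$ for a generic $C^\infty$ system. On these classes linear estimators need $\exp(\delta^{-c})$ observations to reach accuracy $\delta$. For analytic systems, no observability assumption is needed to obtain a polynomial rate (Theorem~\ref{analytic}).

The idea is to use finitely many Hermite coefficients of the \emph{future} of the path as coordinates for the present state. These coordinates are martingales and solve a closed stochastic equation, which we learn by a Picard iteration of least squares fits. There are two difficulties. The coordinates degenerate as $t\to1$, so that Gronwall's lemma would lose a power of $n$. We show that the singular part of the equation is nilpotent, which removes this loss. Moreover the estimated coordinates do not stay on the $d$-dimensional set of true ones. We handle this with a Whitney partition, to which a penalized tree adapts.

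Several ingredients come from elsewhere. Describing a state by predictions of the future is the principle of predictive state representations \citep{LSS}, which \citet{HDG} learn by regression from observed output sequences. Picard iterations are combined with regression or chaos for backward equations with known coefficients by \citet{BD} and \citet{BL}. Penalized dyadic trees go back to \citet{Don}. Our observability condition is that of \citet{Tak}, and Noetherian arguments are classical in the observation of analytic systems \citep{GK}.

Section~\ref{s2} defines the classes and Section~\ref{s3} the estimator. The theorems are stated in Section~\ref{s4} and proved in Section~\ref{s5}.

\section{Statistical framework}\label{s2}

\subsection{Model}

Let $W=(W^1,\dots,W^q)$ be a standard Brownian motion with filtration $(\cF_t)$. The case $q=1$ is allowed whatever the value of $d$. A \emph{system} is a family $(x_0,b,\sigma_1,\dots,\sigma_q,g)$ as in \eqref{sde}, with state space $\T^d=(\R/2\pi\mathbb Z)^d$. We call $b$, $\sigma_k$ and $g$ its coefficients, and write $|x-x'|$ for the distance on $\T^d$. The noise satisfies, for some $\Lambda>0$,
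\begin{equation}\label{noise}
\e(\varepsilon\mid W)=0,\qquad \e\, e^{|\varepsilon|/\Lambda}\le2 .
\end{equation}
As usual for diffusions, the \emph{order} of $\partial_t^a\partial_x^\beta$ is $2a+|\beta|$.

\begin{definition}
The parabolic Hölder ball $\mathcal H(s,\Lambda)$ consists of the functions $f$ on $\R\times\R^d$, $2\pi$-periodic in space, with the following properties. The derivatives of order less than $s$ exist, are continuous and are bounded by $\Lambda$. The Taylor polynomial formed with them at any $(t,x)$ differs from $f(t',x')$ by at most $\Lambda(|t-t'|^{1/2}+\|x-x'\|_{\R^d})^s$.
\end{definition}

Put $V_k=\sigma_k\cdot\nabla_x$ for $1\le k\le q$, and $V_I=V_{i_1}\cdots V_{i_\ell}$ for a word $I=(i_1,\dots,i_\ell)$.

\begin{definition}
The class $\kS(d,s,r,\Lambda)$ consists of the maps $m$ generated by a system on $\T^d$ whose coefficients have all their coordinates in $\mathcal H(s,\Lambda)$ and which is observable of order $r$, in the sense that
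\begin{equation}\label{obs}
\sum_{\ell=0}^r\ \sum_{I\in\{1,\dots,q\}^\ell}|V_Ig(1,x)-V_Ig(1,x')|\ge\Lambda^{-1}|x-x'|,\qquad x,x'\in\T^d .
\end{equation}
\end{definition}

\begin{remark}\label{generic}
Condition \eqref{obs} involves only $g$ and the $\sigma_k(1,\cdot)$. The drift is arbitrary, and $X_t$ need not have a density. By \citet[Theorem~3]{Tak}, for an open and dense set of pairs $(\sigma_1(1,\cdot),g)$ in the $C^{2d+1}$ topology, the map $(g,V_1g,\dots,V_1^{2d}g)$ is an embedding of $\T^d$. For such pairs \eqref{obs} holds with $r=2d$ and $\Lambda$ large.
\end{remark}

\subsection{Minimax and adaptive framework}

Let $\|\cdot\|$ be the $L^2$ norm of a random variable. The prediction risk of an estimator is
\[
\cR(\hat m,m)=\|\hat m(W)-m(W)\| ,
\]
where $W$ is independent of the sample and the expectation is over both. Its supremum over a class $\kS$ is denoted by $\cR(\hat m,\kS)$. We seek an estimator that uses none of $d,s,r,\Lambda$ and whose maximal risk is within a factor $n^{o(1)}$ of the minimax risk. Its cost is the expected number of arithmetic operations on real numbers.

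\section{Estimator construction}\label{s3}

\subsection{Conditional Hermite coefficients}

Fix integers $\kappa\ge2$ and $r\ge0$. Put $\tau_j=(1-1/\kappa)^j$ and $t_j=1-\tau_j$, and call $[t_j,t_{j+1})$ the $j$-th \emph{block}. Consider the $q\kappa^2$ standardized increments of $W$ over the blocks $j+1,\dots,j+\kappa^2$. Let $H_j=(H_{j,\alpha})_\alpha\in\R^K$ be the vector of orthonormal Hermite polynomials of total degree $|\alpha|\le\kappa$ in these variables. It is independent of $\cF_{t_{j+1}}$, and $H_{j,0}=1$.

Let $X^{t,x}$ be the solution started from $x$ at time $t$, and set
\[
F_{t,x}=g(X_1^{t,x}),\qquad U_j(t,x)=\e(F_{t,x}H_j),\qquad t\le t_{j+1}.
\]
The Markov property and Itô's formula give
\begin{equation}\label{mart}
\e\big(g(X_1)H_j\mid\cF_t\big)=U_j(t,X_t)=U_j(0,x_0)+\sum_{k=1}^q\int_0^tV_kU_j(u,X_u)\,\D W^k_u .
\end{equation}
By Itô's isometry, the integrand $V_kU_{j,\alpha}$ minimizes $\e\big(\int f^2\D t-2YH_{j,\alpha}\int f\,\D W^k\big)$ over adapted processes $f$. This criterion involves observed quantities only. On block $j$ we represent the state by $D_jU_j(t,X_t)$, where
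\[
D_j=\operatorname{diag}\big(\tau_j^{-\min(|\alpha|,r)/2}\big).
\]

\subsection{A family of estimators}

Set $L=\exp\sqrt{\log n}$ and $P=\lceil\log_2n\rceil$. Let $N\le2^P$ be a power of two, and let $J$ be the first index with $\tau_J\le1/n$. Cut each block $i<J$ into $N$ equal \emph{windows}, and also into $2^P$ equal \emph{steps}. The left endpoint of the step containing $t$ is $\underline t$.

Let $Q_0=[-\log n,\log n]^K$, and let $T$ be a window of block $i$. An element $f$ of $\cP_T$ is a partition of $Q_0$ into dyadic cubes of generation at most $P$, together with a polynomial of degree at most $\kappa$ on $T\times Q$ for each of its cubes $Q$. When $T\times Q$ is mapped affinely onto $[0,1]^{1+K}$, the coefficient vector of this polynomial must have Euclidean norm at most $L\tau_i^{-1/2}$. The number of cubes is denoted by $\#f$.

Split the sample into parts $0,\dots,P+1$ of size $n_0=\lfloor n/(P+2)\rfloor$, with empirical means $\mathbf P_0,\dots,\mathbf P_{P+1}$. Let $\bar Y_j$ be $YH_j$ with each coordinate clipped to $[-L,L]$. We define adapted functionals $\hat Z_j^\nu$ of the path, for $j<J$ and $\nu\le P$, starting from $\hat Z_j^0=0$. Round $\nu\ge1$ goes as follows.
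\begin{enumerate}
\item For $t$ in block $i$, let $\hat y_t$ be $D_i\hat Z_i^{\nu-1}(t)$, clipped coordinatewise to $Q_0$. Write $f_t=f(\underline t,\hat y_{\underline t})$.
\item For all $j<J$, $\alpha$, $k$ and every window $T\subset[0,t_{j+1})$, minimize over $f\in\cP_T$
\begin{equation}\label{crit}
\mathrm{Crit}(f)=\mathbf P_\nu\Big(\int_Tf_t^2\,\D t-2\bar Y_{j,\alpha}\int_Tf_t\,\D W_t^k\Big)+\frac{L^3}n\,\#f .
\end{equation}
It is enough to find $\hat f$ with $\mathrm{Crit}(\hat f)\le\mathrm{Crit}(f)+\#f/n$ for all $f$.
\item Collect these fits, over $\alpha$ and $T$, into $\R^K$-valued processes $\hat f^{jk}_t$, and put
\[
\hat Z_j^\nu(t)=\mathbf P_0\bar Y_j+\sum_{k=1}^q\int_0^t\hat f_u^{jk}\,\D W_u^k,\qquad t\le t_{j+1}.
\]
\end{enumerate}
The estimator $\hat m_{\kappa,r,N}$ is the coordinate $\alpha=0$ of $\hat Z^P_{J-1}(t_J)$, clipped to $[-L,L]$.

\subsection{Selection procedure}

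For $n$ large, let $\kappa_n=\max(2,\lfloor\log\log\log\log n\rfloor)$. Among the $\hat m_{\kappa,r,N}$ with $\kappa,r\le\kappa_n$, let $\hat m$ minimize $\mathbf P_{P+1}(\bar Y-\hat m_{\kappa,r,N}(W))^2$, where $\bar Y$ is $Y$ clipped to $[-L,L]$.

\begin{remark}\label{cost}
All the integrals above are finite sums, and each path is read at $n^{1+o(1)}$ times. Criterion \eqref{crit} is additive over cubes. It is minimized from the smallest cubes upwards, by comparing the best fit on a cube with the sum of the optimal costs of its children. Only cubes containing data need to be explored, and there are at most $(P+1)n_02^P/N$ of them. Each fit is a convex quadratic problem on a ball in $o(\log n)$ variables, which the ellipsoid method solves to accuracy $1/n$ at cost $n^{o(1)}$. Finally $2^K=n^{o(1)}$, and there are $Nn^{o(1)}$ criteria for each of the $n^{o(1)}$ candidates. So computing $\hat m$ costs $n^{2+o(1)}$, which is almost linear in the number of values read. One prediction costs $n^{1+o(1)}$.
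\end{remark}

\section{Main results}\label{s4}

\subsection{Results for observable systems}

\begin{theorem}\label{upper}
Let $d\ge1$, $r\ge0$, $s>r+4$ and $\Lambda>0$, and assume \eqref{noise}. For every $\eta>0$ there is $C=C(d,q,s,r,\Lambda,\eta)$ such that, for $n$ large enough,
\[
\cR\big(\hat m,\kS(d,s,r,\Lambda)\big)\le C\,n^{-\frac s{2s+d+2}+\eta}.
\]
\end{theorem}

A $C^\infty$ system satisfying \eqref{obs} belongs to one of these classes for every $s$. By Remark~\ref{generic}, we thus have $\cR(\hat m,m)\le n^{-1/2+o(1)}$ for a generic $C^\infty$ system of any dimension.

The next result shows that the exponent cannot be improved and that nonlinearity in the responses is necessary. An estimator is \emph{linear} if it has the form $\sum_iY_i\,\Omega_i(\cdot)$, where the functionals $\Omega_i$ depend on the observed paths only. This covers Nadaraya--Watson and nearest neighbour estimators, the chaos estimators of \citet{BK}, and least squares or ridge regression with any features or kernel, provided their tuning does not use the responses.

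\begin{theorem}\label{lower}
Let $r\ge2d-1$ and $s>r+4$, let $\Lambda$ be large enough, and put $\kS=\kS(d,s,r,\Lambda)$. Let $\varepsilon$ be standard normal and independent of $W$. There is $c>0$ such that, for $n$ large enough:
\begin{enumerate}
\item[(i)] every estimator $\check m$ satisfies $\cR(\check m,\kS)\ge c\,n^{-s/(2s+d+2)}$;
\item[(ii)] for every $n$-dimensional space of square integrable functionals, some $m\in\kS$ is at distance at least $c(\log n)^{-s(s+2)/2}$ from it;
\item[(iii)] every linear estimator $\check m$ satisfies $\cR(\check m,\kS)\ge c(\log n)^{-s(s+2)/2}$.
\end{enumerate}
\end{theorem}

Applied with $n^A$ in place of $n$, part (ii) also rules out any method, linear or not, that selects from a fixed dictionary of polynomial size.

\subsection{Result for analytic systems}

\begin{theorem}\label{analytic}
Let $m$ be generated by any system whose coefficients are real-analytic on a neighbourhood of $[0,1]\times\T^d$, and assume \eqref{noise}. Then
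\[
\cR(\hat m,m)\le n^{-\frac1{d+3}+o(1)} .
\]
\end{theorem}

Here the state may be redundant, and the set of distinguishable states may be singular. The exponent depends on $d$ only, while the $o(1)$ term depends on the system. We do not claim that this exponent is optimal.

\begin{remark}
One should not expect Theorem~\ref{upper} to hold uniformly without some condition like \eqref{obs}. For $d=1$, $b=0$, $\sigma_1=\sigma_1(t)$ and $g(x)=\mu^{-s}\cos(\mu x)$, the map $m$ is a periodic function of an unknown linear form in Gaussian variables. \citet{SZB} show that learning such functions with noise is hard under worst-case lattice assumptions. Note also that our results are asymptotic, with constants that grow quickly with $d$ and $1/\eta$, and that the proofs use the compactness of the state space.
\end{remark}

\section{Proofs}\label{s5}

We begin with notation and five lemmas, which are proved after the theorems. The parameters $\kappa$ and $r$ are fixed and $n$ is large. Constants $c,C$ may depend on the class (on the system in Theorem~\ref{analytic}), on $\kappa$ and $\eta$, and on the order of the derivative being bounded. They never depend on $n$, $N$, the block, or the scales $\lambda$ and $h$ introduced below.

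The data are generated by $m$. We compare the estimator with a \emph{reference system} that has $C^\infty$ coefficients, whose derivatives of order at most $4$ are bounded by $C$. Its regression function is $\tilde m$, and in the upper bounds $X,g,V_k,F,U_j$ refer to it. The flow is smooth in $x$ in every $L^v$, and the moments of $\partial_x^\beta X^{t,x}_u$, $\beta\ne0$, are bounded in terms of the space derivatives of orders $1,\dots,|\beta|$ of $b$ and $\sigma_k$ \citep[Section~4.6]{Kun}. The function $U_j$ is smooth and solves $V_0U_j=0$ for $t\le t_{j+1}$, where
\[
V_0=\partial_t+b\cdot\nabla+\tfrac12\textstyle\sum_k\sigma_k^\top\nabla^2\sigma_k
\]
and $\sigma_k^\top\nabla^2\sigma_k$ denotes the second derivative in the direction $\sigma_k$. In particular $V_kU_j$ is $C$-Lipschitz in $(t,x)$.

We write $\tau=1-t$ and $\Delta f=f(x)-f(x')$. For $t$ in block $i$ we have $\tau_i/2\le\tau\le\tau_i$, the window containing $t$ has length at most $\tau/N$, and we put $\Phi_t=D_iU_i(t,\cdot)$. Let $\Pi_i$ be the orthogonal projection on the span of the $H_{i,\alpha}$. It preserves each Wiener chaos, and $|\Delta U_i|=\|\Pi_i\Delta F\|$. Let $B^t_u=\tau^{-1/2}(W_{t+\tau u}-W_t)$ for $0\le u\le1$.

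Set $W^0_t=t$. The weight $\wt(I)$ of a word over $\{0,\dots,q\}$ counts $2$ for each zero and $1$ for each other letter. Let
\[
S_I(t)=\int_{t<u_1<\dots<u_\ell<1}\D W_{u_1}^{i_1}\cdots\D W_{u_\ell}^{i_\ell}.
\]
This variable lies in the chaos whose order is the number of nonzero letters of $I$. For $p\ge0$, iterating Itô's formula gives
\begin{equation}\label{taylor}
F_{t,x}=\sum_{\wt(I)\le p}V_Ig(t,x)S_I(t)+R_{t,x}.
\end{equation}
Here $R_{t,x}$ is a finite sum of integrals $S_I(t)$ of weight $p+1$ or $p+2$, in which the factor $V_Ig(u_1,X^{t,x}_{u_1})$ is inserted. With any adapted factor $\xi_{u_1}$ inserted, $S_I(t)$ has norm at most $\tau^{\wt(I)/2}\sup_u\|\xi_u\|$.

\begin{lemma}\label{lproj}
Let $\mathcal C$ be a relatively compact set of square integrable Wiener functionals. As $\kappa\to\infty$, $\|(\mathrm{Id}-\Pi_i)\xi(B^t)\|\to0$ uniformly in $\xi\in\mathcal C$, in $i$, and in $t$ in block $i$.
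\end{lemma}

\begin{lemma}\label{lshift}
Fix $p$, let $\kappa>p$ be large enough, and let $i\le j$ and $1\le k\le q$. There are $K\times K$ matrices $A_t$, polynomial of degree at most $p$ in $t$, such that for $t$ in block $i$:
\begin{enumerate}
\item[(a)] the coordinates of degree $\ell$ of $A_tz$ depend only on the coordinates of degree $\ell+1$ of $z$, and $|\partial_t^aA_tz|\le C\tau^{-1/2-a}|z|$ for all $a\ge0$;
\item[(b)] the function $\rho=V_kU_j-A_tU_i$ satisfies
\[
|\Delta\rho|\le\tau^{p/2}\sum_{\wt(I)=p}|\Delta V_kV_Ig|+\|\Delta V_kR\|+C\tau^{-1/2}\|\Delta R\| .
\]
\end{enumerate}
\end{lemma}

For the next lemma write $\e(\bar Y_j\mid\cF_t)=\e\bar Y_j+\sum_k\int_0^t\bar a_u^{jk}\D W_u^k$.

\begin{lemma}\label{loracle}
Conditionally on the earlier rounds, the minimizer $\hat f$ of \eqref{crit} satisfies, for every $f^*\in\cP_T$,
\[
\e\int_T(\hat f_t-\bar a^{jk}_{t,\alpha})^2\D t\le66\,\e\int_T(f^*_t-\bar a^{jk}_{t,\alpha})^2\D t+26\,\frac{L^3}n\,\#f^* .
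\]
\end{lemma}

\begin{lemma}\label{lpicard}
Assume that $|\Phi_t|\le C$ and $N\ge\log n$. Assume that for all $i\le j<J$, all $k$ and every window $T$ of block $i$, there is $f^*\in\cP_T^K$, with at most $\cN$ cubes in each coordinate, such that for all $(t,y,x)\in T\times Q_0\times\T^d$,
\begin{equation}\label{key}
|f^*(t,y)-V_kU_j(t,x)-A_tz|\le C|z|+\delta,\qquad\text{where }z=D_i^{-1}y-U_i(t,x).
\end{equation}
Then, for every $\eta>0$,
\[
\cR^2(\hat m,m)\le Cn^\eta\big(\|m-\tilde m\|^2+\delta^2+N\cN/n\big).
\]
\end{lemma}

\begin{lemma}\label{lwhitney}
Let $n^{-1/2}\le h\le1/\log n$, $N\ge1/h$ and $0<\lambda\le1$, with $(N\lambda^2)^{\kappa+1}\ge n^2$. Assume that on each block $\Phi$ is bounded by $C$ and $C$-Lipschitz in $(t,x)$, and that
\begin{equation}\label{rho}
|\Delta\rho|\le C\tau^{r/2}|\Delta\Phi_t|,\qquad|\partial_t^a\partial_x^\beta\rho|\le C\tau^{-1/2}(\tau\lambda^2)^{-a}\lambda^{-|\beta|}\quad\text{for all }a,\beta .
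\end{equation}
Then \eqref{key} holds with $\cN\le Ch^{-d}$ and $\delta=Ch$, with one partition for all coordinates. Each cube $Q$ of this partition is of one of two kinds. Either \eqref{key} holds for $y\in Q$ with $\delta=C/n$, or there is $x_Q$ such that $|y-\Phi_t(x_Q)|\le Ch$ on $T\times Q$.
\end{lemma}

\subsection{Proof of Theorem~\ref{upper}}

We may assume $\eta\le1/4$. Take $p=r$, $\lambda=n^{-1/(2s+d+2)}$ and $h=n^{-\eta}\lambda$. Let $N$ be the power of two in $[h^{-2},2h^{-2})$, and let $\kappa\ge2/\eta$ be a large constant.

\paragraph{The reference system.}
Convolve the coefficients, at scale $\lambda^2$ in time and $\lambda$ in space, with a $C_c^\infty$ kernel of integral one whose moments of degrees $1,\dots,\lceil s\rceil$ vanish. They move by $O(\lambda^s)$ uniformly, so $\|m-\tilde m\|\le C\lambda^s$ by Gronwall's lemma. Their derivatives of order at most $r+4$ stay bounded. Those of order at most $r+2$ move by $O(\lambda)$, so \eqref{obs} persists with $2\Lambda$ in place of $\Lambda$. A further derivative of order $v\ge1$ of any of the latter is $O(\lambda^{1-v})$.

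Call a function of $x$, with values in a Euclidean space or in $L^2$, \emph{tame} if its derivatives of order at most $2$ are $O(1)$ and those of each order $v\ge1$ are $O(\lambda^{1-v})$. The functions $V_Ig$ with $\wt(I)\le r+2$ are tame. The coefficients of the equation solved by $X/\lambda$ have bounded space derivatives of every positive order. Hence all moments of $\partial_x^\beta X_u^{t,x}$ are $O(\lambda^{1-|\beta|})$. By the chain rule $V_Ig(u,X_u^{t,x})$ is tame, and so are $U_j$ and $\tau^{-(r+1)/2}R$.

A term of \eqref{taylor} contributes to $U_{i,\alpha}$ only if $\wt(I)\ge|\alpha|$, so $\Phi_t$ is tame too. Differentiating the equation $V_0U_j=0$ now shows that $\partial_t\Phi$ is bounded and that
\begin{equation}\label{mixed}
|\partial_t^a\partial_x^\beta U_j|+|\partial_t^a\partial_x^\beta\Phi|\le C\lambda^{1-2a-|\beta|},\qquad(a,\beta)\ne0 .
\end{equation}
With Lemma~\ref{lshift}, these facts give the second bound in \eqref{rho} and
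\begin{equation}\label{rholip}
|\Delta\rho|\le C\tau^{r/2}|x-x'| .
\end{equation}

\paragraph{Observability at all times.}
We claim that, for $\kappa$ large,
\begin{equation}\label{embed}
|\Delta\Phi_t|\ge c|x-x'| .
\end{equation}
In this paragraph the constants do not depend on $\kappa$. By \eqref{taylor}, the component of $\Delta F$ in the chaos of order $\ell\le r$ is
\[
\sum_{I\in\{1,\dots,q\}^\ell}\Delta V_Ig(1,\cdot)\,S_I(t)+O\big(\tau^{(\ell+1)/2}|x-x'|\big).
\]
These $S_I(t)$ are orthogonal with squared norm $\tau^\ell/\ell!$. As functionals of $B^t$ they span a fixed finite-dimensional space. By Lemma~\ref{lproj}, $\Pi_i$ keeps at least half of the norm on this space. Using \eqref{obs} we get $|\Delta\Phi_t|\ge(c-C\sqrt\tau)|x-x'|$. This proves \eqref{embed} for $t\ge t_*$, where $t_*<1$ is a constant. It also gives $\|\Delta F_{t_*}\|\ge c|x-x'|$.

Let $t\le t_*$, and put $\chi(x,x')=\sum_l(1-\cos(x_l-x_l'))\asymp|x-x'|^2$. Since the coefficients are Lipschitz, the drift of $\chi(X_u^{t,x},X_u^{t,x'})$ is at least $-C\chi$. Hence $\e|X_{t_*}^{t,x}-X_{t_*}^{t,x'}|^2\ge c|x-x'|^2$, and the Markov property at $t_*$ gives $\|\Delta F_t\|\ge c|x-x'|$.

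As a functional of $B^t$, the variable $F_{t,x}$ is the output of the system with coefficients $\tau b(t+\tau u,\cdot)$, $\sqrt\tau\sigma_k(t+\tau u,\cdot)$ and $g$. These functions and their first space derivatives are uniformly bounded and Lipschitz. By the Arzelà--Ascoli theorem, and Gronwall's lemma for the solution and its Jacobian, the functionals $\partial_xF_{t,x}$ form a relatively compact subset of $L^2$ as $t$, $x$, $\lambda$ and the system vary. By Lemma~\ref{lproj}, for $\kappa$ large,
\[
\|(\mathrm{Id}-\Pi_i)\Delta F_t\|\le\tfrac c2|x-x'| .
\]
Since $|\Delta\Phi_t|\ge\|\Pi_i\Delta F_t\|$, this proves \eqref{embed}. With \eqref{rholip} we obtain the first bound in \eqref{rho}, so Lemma~\ref{lwhitney} applies.

\paragraph{Cubes close to the true states.}
We now change $f^*$ on each cube $Q$ of the second kind in Lemma~\ref{lwhitney}. Let $t_T$ be the left endpoint of $T$. By \eqref{embed}, $\partial_x\Phi_{t_T}(x_Q)$ has a left inverse $M$ of norm at most $C$. By \eqref{mixed}, the map
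\[
(t',x')\longmapsto\lambda^{-1}M\big(\Phi_{t_T+\lambda^2t'}(x_Q+\lambda x')-\Phi_{t_T}(x_Q)\big)
\]
has bounded derivatives of every positive order. Its Jacobian in $x'$ at the origin is the identity, and $t'\le n^{-2\eta}$ on the window. The inverse function theorem thus gives a smooth map $\pi(t,y)$, defined for $t\in T$ and $|y-\Phi_{t_T}(x_Q)|\le c\lambda$, such that
\[
\pi(t,\Phi_t(x))=x\ \text{ if }|x-x_Q|\le c'\lambda,\qquad|\partial_t^a\partial_y^\beta\pi|\le C\lambda^{1-2a-|\beta|}\ \text{ if }(a,\beta)\ne0 .
\]
For $(t,y)\in T\times Q$ and every $x$ we have $|\pi(t,y)-x|\le C|y-\Phi_t(x)|$. If $|x-x_Q|\le c'\lambda$, this holds because $\pi$ is Lipschitz. Otherwise $h=o(|x-x_Q|)$, so the left side is at most $2|x-x_Q|$, while $|y-\Phi_t(x)|\ge c|x-x_Q|/2$ by \eqref{embed}. By \eqref{rholip}, with $z$ as in \eqref{key},
\[
|\rho(t,\pi(t,y))-\rho(t,x)|\le C\tau^{r/2}|D_iz|\le C|z| .
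\]
In the affine coordinates of $T\times Q$, each $v$-fold derivative of $\rho(t,\pi(t,y))$ is at most $C\tau^{-1/2}(h/\lambda)^v$. Since $\tau\ge1/(2n)$ and $\kappa\eta\ge2$, its Taylor polynomial of degree $\kappa$ has error at most $C/n$. Let $f^*$ be this polynomial plus $A_tD_i^{-1}y$. Its coefficients are $O(\tau^{-1/2}\log n)$, so it is admissible.

Now \eqref{key} holds everywhere with $\delta=C/n$, and Lemma~\ref{lpicard} gives
\[
\cR^2(\hat m,m)\le Cn^\eta\big(\lambda^{2s}+h^{-d-2}/n\big)\le Cn^{(d+3)\eta}\lambda^{2s}.
\]
As $\eta$ is arbitrary, the theorem follows.

\subsection{Proof of Theorem~\ref{lower}}

Let $g^0(x)=\sum_l\cos x_l$ and $\mathbf v=(1,2,\dots,d)$. The functions $(\mathbf v\cdot\nabla)^jg^0$, $0\le j<2d$, are obtained from the $2d$ functions $e^{\pm\mathrm ix_l}/2$ by a Vandermonde matrix with distinct nodes $\pm\mathrm il$. So \eqref{obs} holds for $\Lambda$ large if $\sigma_1(1,\cdot)=\mathbf v$ and $g$ is close enough to $g^0$ in $C^{r+1}$. Below $x_0=0$, $b=0$, $\sigma_k=0$ for $k\ge2$, and $e_1$ is the first basis vector. The function $\varsigma\in C_c^\infty(\R,\R^d)$ equals $\mathbf v$ on $[1/2,1]$.

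\paragraph{Proof of (i).}
Choose $\varsigma$ with $\int_0^{1/4}\varsigma\varsigma^\top\D t$ invertible. Place $M\asymp h^{-d-2}$ disjoint boxes, with side $h^2$ in time and $h$ in space, in $[1/4,1/2]\times\T^d$. Let $\psi_1,\dots,\psi_M$ be rescaled copies of a fixed smooth bump, one in each box. For $\omega\in\{0,1\}^M$ put $\varphi_\omega=h^s\sum_l\omega_l\psi_l$. Let $X^\omega$ and $m_\omega$ correspond to $\sigma_1=\varsigma+\varphi_\omega e_1$ and $g=g^0$. The derivatives of $\varphi_\omega$ of order $v$ are $O(h^{s-v})$, so $m_\omega\in\kS$ for $\Lambda$ large.

The difference $X_t^\omega-X_t^0=e_1\int_0^t\varphi_\omega(u,X_u^\omega)\D W_u^1$ is $O(h^s)$ in $L^4$, and $\varphi_\omega$ is $Ch^{s-1}$-Lipschitz in space. Therefore, in $L^2$,
\[
m_\omega-m_0=-\sin(X_1^0\cdot e_1)\int_{1/4}^{1/2}\varphi_\omega(t,X_t^0)\,\D W_t^1+O(h^{2s-1}).
\]
We have $\e(\sin^2(X_1^0\cdot e_1)\mid\cF_{1/2})\ge c$, and the density of $X_t^0$ on $\T^d$ is bounded below for $t\in[1/4,1/2]$. So $\|m_\omega-m_{\omega'}\|\ge ch^s$ whenever $\omega$ and $\omega'$ differ in at least $M/8$ places. The Varshamov--Gilbert bound gives $2^{M/8}$ sequences separated in this way from each other and from $0$. The Kullback divergences of the samples from the case $\omega=0$ are $n\|m_\omega-m_0\|^2/2\le Cnh^{2s}$. For $h=c_0n^{-1/(2s+d+2)}$ with $c_0$ small, this is less than $(M\log2)/80$. Fano's inequality \citep[Theorem~2.5]{Tsy} gives (i).

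\paragraph{Proof of (ii).}
As in \citet{Bar}, we use many almost orthogonal ridge functions. Choose $\varsigma=0$ on $[0,1/4]$ and $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=4$. Put $k=\lceil\log_2(4n)\rceil$ and $\mu=\lceil k^{s/2+1}\rceil$. For $\omega\in\{-1,1\}^k$ take
\[
\sigma_1(t)=\varsigma(t)+k^{-s/2}\sum_{l=1}^k\omega_l\psi(4kt-l+1)\,e_1 .
\]
Then $X_1\cdot e_1=k^{-(s+1)/2}\,\omega\cdot\xi+\Xi$, where $\xi$ is standard normal in $\R^k$ and $\Xi$ is an independent centred normal variable of variance at least $1/2$. Both $g^0$ and $g^0+\mu^{-s}\cos(\mu x_1)$ generate elements of $\kS$. Their difference is $\mu^{-s}\zeta_\omega$, where $\zeta_\omega=\cos(\mu X_1\cdot e_1)$.

Since $\mu^2k^{-s-1}\ge k$, the Gaussian characteristic function gives $|\e\zeta_\omega\zeta_{\omega'}-\frac12\mathbf 1_{\omega=\omega'}|\le e^{-2k}$. So the Gram matrix of the $\zeta_\omega$ has norm at most $1$ for $n$ large. If $\Pi$ is an orthogonal projection of rank $n$, then $\sum_\omega\|\Pi\zeta_\omega\|^2\le n\le2^k/4$. Some $\omega$ thus has $\|\zeta_\omega-\Pi\zeta_\omega\|^2\ge1/4-e^{-2k}$. One of the two corresponding elements of $\kS$ is at distance at least $c\mu^{-s}$ from the range of $\Pi$.

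\paragraph{Proof of (iii).}
Let $\epsilon=\cR(\check m,\kS)<\infty$. The contribution of the noise gives $\sum_i\e\|\Omega_i\|^2\le\epsilon^2$, the inner norm being taken under Wiener measure. The operator $\mathsf Tf=\sum_i\e(f(W_i)\Omega_i)$ therefore has Hilbert--Schmidt norm at most $\sqrt n\,\epsilon$. So it is within $\epsilon$, in operator norm, of an operator of rank at most $n$. By Jensen's inequality $\|\mathsf Tm-m\|\le\epsilon$ on $\kS$. Hence $\kS$ lies within $(1+\Lambda)\epsilon$ of an $n$-dimensional space, and (ii) applies.

\subsection{Proof of Theorem~\ref{analytic}}

\paragraph{Removing the drift.}
Let $\Psi_t$ be the flow from time $t$ to time $1$ of the Stratonovich drift. It is an analytic family of diffeomorphisms of $\T^d$, with $\Psi_1=\mathrm{Id}$. The process $\Psi_t(X_t)$ has the same terminal value as $X$ and solves an analytic Stratonovich equation without drift. We take it as the reference system. Then $\tilde m=m$ and $V_0=\partial_t+\frac12\sum_kV_k^2$.

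Expand $V_k=\sum_{a\ge0}(t-1)^aV_{k,a}$ near $t=1$. For a word $\mathbf I$ in the letters $(k,a)$, let $V_{\mathbf I}$ be the corresponding product of vector fields. Give the letter $(k,a)$ the weight $2a+1$. Let $\cO$ be the linear span of all $V_{\mathbf I}g$. Let $\cO^*$ be the space of analytic functions on $[0,1]\times\T^d$ whose Taylor coefficients at $t=1$ all lie in $\cO$. It contains $\cO$ and is stable under $V_0,\dots,V_q$.

\paragraph{Finitely many observables suffice.}
The ring of real-analytic functions on a compact analytic manifold is Noetherian \citep{Fri}. So there is a finite vector $G$ of functions $V_{\mathbf I}g$, including $g$, such that the entries of $\Delta G$ generate the same ideal on $\T^d\times\T^d$ as all the $\Delta f$, $f\in\cO$. Let $p$ be the largest weight occurring in $G$. We claim that for each $f\in\cO^*$ there is a $C^\infty$ row vector $B_f$ with
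\begin{equation}\label{ideal}
f(t,x)-f(t,x')=B_f(t,x,x')\,\Delta G .
\end{equation}
Fix $(x,x')$ and an integer $v$. The $v$-jet of $\Delta f(t,\cdot)$ at $(x,x')$ is an analytic function of $t$ with values in a finite-dimensional space. All its derivatives at $t=1$ lie in the subspace of jets of the local ideal $(\Delta G)$. The function and its derivatives therefore lie in that subspace for all $t\in[0,1]$. Thus at every $(t,x,x')$ the germ of $\Delta f$ belongs to $(\Delta G)+\mathfrak m^v$ for all $v$, where $\mathfrak m$ is the maximal ideal of the ring of analytic germs. By Krull's intersection theorem it belongs to $(\Delta G)$. A partition of unity gives \eqref{ideal}.

Apply \eqref{ideal} to the entries of $V_kG$, $0\le k\le q$, and call $B_k$ the resulting matrices. By Itô's formula,
\begin{equation}\label{linear}
G(X_u^{t,x})-G(X_u^{t,x'})=M_u\Delta G,\qquad\D M_u=\sum_{k=0}^qB_k(u,X_u^{t,x},X_u^{t,x'})M_u\,\D W_u^k,\quad M_t=\mathrm{Id}.
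\end{equation}
The matrix $M_u$ and its first derivatives in $(x,x')$ have bounded moments. Inserting \eqref{ideal} and \eqref{linear} in the remainder of \eqref{taylor} gives $\Delta R=\tilde R\,\Delta G$, where $\tilde R$ and its first derivatives in $(x,x')$ are $O(\tau^{(p+1)/2})$ in $L^2$. Let $\bar V_k$ be the sum of $V_k$ acting on $x$ and on $x'$. Then $\Delta V_kR=(\bar V_k\tilde R+\tilde RB_k)\Delta G$. Lemma~\ref{lshift}(b) now gives
\begin{equation}\label{an1}
|\Delta\rho|\le C\tau^{p/2}|\Delta G| .
\end{equation}

\paragraph{The Hermite coefficients determine $G$.}
We show that, for $\kappa$ large and $t$ in block $i$,
\begin{equation}\label{an2}
|\Delta U_i|\ge c\,\tau^{p/2}|\Delta G| .
\end{equation}
For $f\in\cO$ we have $f(X_u^{t,x})=f(x)+\sum_k\int_t^uV_kf(v,X_v^{t,x})\circ\D W_v^k$, and
\[
V_kf(v,\cdot)=\sum_{a\le p}(v-1)^aV_{k,a}f+(v-1)^{p+1}\tilde f(v,\cdot),\qquad\tilde f\in\cO^* .
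\]
Start from $f=g$ and expand the innermost integrand as long as the accumulated weight is at most $p$. This gives
\[
F_{t,x}=\sum_{\wt(\mathbf I)\le p}V_{\mathbf I}g(x)\,\tau^{\wt(\mathbf I)/2}S^\circ_{\mathbf I}(B^t)+R^\circ_{t,x},
\]
where $S_{\mathbf I}^\circ(B)$ is the iterated Stratonovich integral on $[0,1]$ of the differentials $(u-1)^a\circ\D B_u^k$. The remainder is a finite sum of iterated integrals of weight at least $p+1$, with innermost integrand in $\cO^*$. Passing to Itô integrals preserves both properties. So $\|\Delta R^\circ\|\le C\tau^{(p+1)/2}|\Delta G|$ by \eqref{ideal} and \eqref{linear}.

The $S_{\mathbf I}^\circ$ are linearly independent. Indeed, in the chaos of order $\ell$ the words of length $\ell$ have linearly independent monomial kernels, and shorter words have no component. By Lemma~\ref{lproj}, for $\kappa$ large,
\[
\|\Pi_i\Delta F\|\ge\big(c\tau^{p/2}-C\tau^{(p+1)/2}\big)|\Delta G| ,
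\]
with constants independent of $\kappa$. This is \eqref{an2} for $t\ge t_*$, for some constant $t_*<1$.

For $t\le t_*$, Itô's formula in \eqref{linear} gives $\e|M_{t_*}\Delta G|^2\ge c|\Delta G|^2$. By the Markov property, $\|\Delta F_t\|\ge c|\Delta G|$. Moreover $\Delta F_t$ is a coordinate of $M_1\Delta G$. As functionals of $B^t$, the entries of $M_1$ are continuous in $L^2$ with respect to $(t,x,x')\in[0,t_*]\times\T^d\times\T^d$, so they form a compact set. Lemma~\ref{lproj} gives $\|(\mathrm{Id}-\Pi_i)\Delta F_t\|\le\frac c2|\Delta G|$ for $\kappa$ large, which proves \eqref{an2}.

\paragraph{Conclusion.}
Use the candidate with $r=0$, so that $\Phi_t=U_i(t,\cdot)$. By \eqref{an1} and \eqref{an2}, the first bound in \eqref{rho} holds. The second holds with $\lambda=1$, because all derivatives of the $U_j$ are bounded. Take $h=n^{-1/(d+3)}$, $N\in[1/h,2/h)$ and $\kappa\ge2(d+3)$ large. Lemmas~\ref{lwhitney} and~\ref{lpicard} give $\cR^2(\hat m,m)\le Cn^\eta(h^2+h^{-d-1}/n)$ for every $\eta>0$, which is the result.

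\subsection{Proof of Lemma~\ref{lproj}}

In terms of $B^t$, the range of $\Pi_i$ consists of the polynomials of degree at most $\kappa$ in the increments along a grid. This grid has mesh at most $1/\kappa$ and covers $[1/\kappa,1-e^{-\kappa}]$. Suppose that $\xi$ is a polynomial in finitely many values $B_u$. Replace each $B_u$ by the sum of the increments over the grid intervals contained in $[0,u]$. This changes $\xi$ by $O(\kappa^{-1/2})$ in $L^2$, uniformly in $i$ and $t$, and for $\kappa$ large it gives an element of the range of $\Pi_i$. Such polynomials are dense and $\mathrm{Id}-\Pi_i$ is a contraction. The lemma follows by covering $\mathcal C$ with finitely many small balls.

\subsection{Proof of Lemma~\ref{lshift}}

Consider the families $\phi=(\phi_I)$, indexed by $I\in\{1,\dots,q\}^\ell$ with $\ell\le p$, where $\phi_I$ is a polynomial of degree at most $p$ in $\ell$ variables. Put
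\[
\mathsf S_t\phi=\sum_I\int_{t<u_1<\dots<u_\ell<1}\phi_I(u)\,\D W_{u_1}^{i_1}\cdots\D W_{u_\ell}^{i_\ell},\qquad(\theta_t\phi)_I(u)=\phi_{kI}(t,u),
\]
with $(\theta_t\phi)_I=0$ for $I$ of length $p$. Scaling and the equivalence of norms in finite dimension give $\|\mathsf S_t\theta_t\phi\|\le C\tau^{-1/2}\|\mathsf S_t\phi\|$.

The vector $E_j\phi=\e(H_j\mathsf S_t\phi)$ does not depend on $t\le t_{j+1}$, since the conditional expectation of $\mathsf S_t\phi$ given the increments after $t_{j+1}$ is $\mathsf S_{t_{j+1}}\phi$. Its coordinates of degree $\ell$ depend only on the words of length $\ell$. As functionals of $B^t$, the $\mathsf S_t\phi$ form a fixed finite-dimensional space. So Lemma~\ref{lproj} gives $|E_i\phi|\ge\frac12\|\mathsf S_t\phi\|$ for $t$ in block $i$, and $E_i$ is injective. Let $E_i^+$ be the orthogonal projection on its range followed by $E_i^{-1}$. This map respects degrees. Define
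\[
A_t=E_j\theta_tE_i^+ .
\]
This matrix lowers the degree by one and is a polynomial of degree at most $p$ in $t$. By Bessel's inequality its norm on block $i$ is at most $C\tau^{-1/2}$. Markov's inequality for polynomials bounds its derivatives, which proves (a).

The integral $S_I(t)$ for the word $I=0^{a_0}i_10^{a_1}\cdots i_\ell0^{a_\ell}$ has kernel
\[
\prod_{v=0}^\ell\frac{(u_{v+1}-u_v)^{a_v}}{a_v!},\qquad u_0=t,\quad u_{\ell+1}=1 .
\]
At $u_1=t$ this vanishes if $a_0>0$. If $a_0=0$, it becomes the kernel of $I$ with its first letter removed. Hence, if $\mathsf S_t\phi$ is the sum in \eqref{taylor}, then $\mathsf S_t\theta_t\phi=\sum_{\wt(I)\le p-1}V_kV_Ig\,S_I(t)$. Now $U_i=E_i\phi+\e(RH_i)$. Applying $V_k$ to \eqref{taylor}, we find
\[
\rho=\e\Big[\Big(\sum_{\wt(I)=p}V_kV_Ig\,S_I(t)+V_kR\Big)H_j\Big]-A_t\,\e(RH_i).
\]
Bessel's inequality gives (b).

\subsection{Proof of Lemma~\ref{loracle}}

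Write $\|f\|_T^2=\e\int_Tf_t^2\D t$, the expectation being over a new path only, and let $\|f\|_n^2$ be its empirical version. Put $\bar a=\bar a^{jk}_\alpha$ and $\vartheta=L^3/n$, and define
\[
\zeta(u)=\bar Y_{j,\alpha}\int_Tu_t\,\D W_t^k-\int_Tf^*_tu_t\,\D t,\qquad\mathbb G(u)=(\mathbf P_\nu-\e)\zeta(u).
\]
By Itô's isometry, $\e\zeta(u)\le\|\bar a-f^*\|_T\|u\|_T$.

Let $u$ be a polynomial of degree at most $\kappa$ on one set $T\times Q$, with coefficients $O(L\tau_i^{-1/2})$, and zero elsewhere. Then $\int_Tu_t^2\D t\le CL^2$, and the same holds for $f^*$. By the Burkholder--Davis--Gundy inequality, for integers $v\ge2$,
\[
\e|\zeta(u)|^v\le(CL\sqrt v)^v\,\e\Big(\int_Tu_t^2\D t\Big)^{v/2}\le v!\,(CL^2)^{v-1}\|u\|_T^2 .
\]
Apply Bernstein's inequality to $\zeta(u)$ and to $\int_Tu_t^2\D t$. Since $L^2\log^2n/n_0=o(\vartheta)$, with probability at least $1-4e^{-\log^2n}$ we have
\begin{equation}\label{bern}
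|\mathbb G(u)|\le\tfrac1{16}\|u\|_T^2+o(\vartheta),\qquad\|u\|_T^2\le2\|u\|_n^2+o(\vartheta).
\end{equation}
There are at most $n^C$ dyadic cubes. For each of them take a net of mesh $n^{-2}\tau_i^{-1/2}$ in the coefficients, and add to it the monomials multiplied by $\tau_i^{-1/2}$. By a union bound, \eqref{bern} holds on all these nets with probability at least $1-n^{-2}$. On that event $\mathbb G$ is bounded on the scaled monomials. By linearity, \eqref{bern} then extends to all $u$ as above, at an extra cost $O(Ln^{-2})$.

Now let $u=\hat f-f^*$. It is a sum of such polynomials over the common refinement of the two partitions, which consists of at most $\#\hat f+\#f^*$ dyadic cubes. The definition of $\hat f$ gives
\[
\|u\|_n^2+\vartheta\,\#\hat f\le2\|\bar a-f^*\|_T\|u\|_T+2\mathbb G(u)+2\vartheta\,\#f^* .
\]
Summing \eqref{bern} over the cubes, we get $\frac38\|u\|_T^2\le2\|\bar a-f^*\|_T\|u\|_T+3\vartheta\,\#f^*$. Hence
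\[
\|u\|_T^2\le32\|\bar a-f^*\|_T^2+12\vartheta\,\#f^* .
\]
On the complementary event $\|u\|_T^2\le CL^2$, which contributes less than $\vartheta$ to the expectation. The triangle inequality ends the proof.

\subsection{Proof of Lemma~\ref{lpicard}}

\paragraph{Misspecification.}
Put $Z_j(t)=U_j(t,X_t)$ and $a_t^{jk}=V_kU_j(t,X_t)$. By \eqref{noise} and Gaussian tail bounds, $\e|\bar Y_j-YH_j|^2\le C/n$. Since $H_j$ is orthonormal and independent of $\cF_{t_{j+1}}$, equation \eqref{mart} and the conditional Bessel inequality give
\begin{equation}\label{miss}
|\e\bar Y_j-Z_j(0)|^2+\sum_k\e\int_0^{t_{j+1}}|\bar a_t^{jk}-a_t^{jk}|^2\D t\le2\|m-\tilde m\|^2+C/n .
\end{equation}
We also have $\e|\mathbf P_0\bar Y_j-\e\bar Y_j|^2\le CL^2/n_0$, and $\e|a_t^{jk}-a_{\underline t}^{jk}|^2\le C/n$ because $V_kU_j$ is Lipschitz.

\paragraph{One round.}
Let $w\ge1$ be a constant and put $|z|_w^2=\sum_\alpha w^{|\alpha|}z_\alpha^2$. Constants that depend on $w$ are written $C_w$. Since $A_t$ lowers the degree,
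\[
|A_tz|_w^2\le\frac C{w\tau}|z|_w^2 .
\]
For $t\in[t_j,t_{j+1}]$ let $e_{\nu,j}(t)=\e|\hat Z_j^\nu(t)-Z_j(t)|_w^2$. Let $u$ lie in block $i=i(u)$, and apply \eqref{key} at $(\underline u,\hat y_{\underline u},X_{\underline u})$. Since $\Phi$ takes its values in $Q_0$, clipping does not increase the error in any coordinate. Thus $\e|z|_w^2\le e_{\nu-1,i}(\underline u)$, and
\[
\e|f_u^*-a_u^{jk}|_w^2\le\Big(\frac C{w(1-u)}+C_w\Big)e_{\nu-1,i}(\underline u)+C_w\Big(\delta^2+\frac1n\Big).
\]
Apply Lemma~\ref{loracle} to each coordinate. Sum over $\alpha$ with the weights $w^{|\alpha|}$, over $k$, and over the windows meeting $[0,t)$, of which there are at most $JN$. With Itô's isometry and \eqref{miss}, this gives
\begin{equation}\label{volterra}
e_{\nu,j}(t)\le\epsilon^2+\int_0^{t^+}\gamma(u)\,e_{\nu-1,i(u)}(\underline u)\,\D u,\qquad\gamma(u)=\frac C{w(1-u)}+C_w .
\end{equation}
Here $t^+$ is the first window endpoint not smaller than $t$, and
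\[
\epsilon^2=C_w\big(\|m-\tilde m\|^2+\delta^2+JN\cN L^3/n\big).
\]

\paragraph{Contraction.}
Let $\Gamma(t)=\int_0^t\gamma$, and let $\mathcal E_\nu$ be the supremum of $e^{-4\Gamma(t)}e_{\nu,j}(t)$ over $j<J$ and $t\in[t_j,t_{j+1}]$. We have $\int_0^{t^+}\gamma e^{4\Gamma}\le\frac14e^{4\Gamma(t^+)}$ and $\Gamma(t^+)-\Gamma(t)\le C_w/N\to0$. So \eqref{volterra} gives $\mathcal E_\nu\le\epsilon^2+\mathcal E_{\nu-1}/2$. As $\mathcal E_0\le C_w$, we get $\mathcal E_P\le2\epsilon^2+C_w/n$. Moreover
\[
e^{4\Gamma(t_J)}\le C_w(2n)^{4C/w}\le C_wn^{\eta/2}
\]
if $w$ is large enough. The coordinate $\alpha=0$ of $Z_{J-1}(t_J)$ is $\e(\tilde m\mid\cF_{t_J})$, which is within $C/\sqrt n$ of $\tilde m$ in $L^2$. The final clipping reduces the error, since $|m|\le L$. As $JL^3=n^{o(1)}$, the announced bound holds for $\hat m_{\kappa,r,N}$.

\paragraph{Selection.}
For $n$ large, $\hat m_{\kappa,r,N}$ is one of the $n^{o(1)}$ candidates. Let $\bar m=\e(\bar Y\mid W)$, so that $\|\bar m-m\|^2\le C/n$. The response $\bar Y$ and the candidates are bounded by $L$. The hold-out inequality of \citet[Theorem~7.1]{GKKW} gives
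\[
\cR^2(\hat m,\bar m)\le2\cR^2(\hat m_{\kappa,r,N},\bar m)+CL^2(\log n)/n_0 ,
\]
and the lemma follows.

\subsection{Proof of Lemma~\ref{lwhitney}}

Let $t_T$ be the left endpoint of $T$ and let $\Sigma=\Phi_{t_T}(\T^d)\subset Q_0$. On $T$ we have $|\Phi_t-\Phi_{t_T}|\le C_1h$, where we may take $C_1\ge1$. Call a dyadic cube \emph{near} if its distance to $\Sigma$ is less than its side. Starting from $Q_0$, split every near cube of side larger than $h$. Since $\Sigma$ is a Lipschitz image of $\T^d$, at most $C(1+l^{-d})$ cubes of side $l$ are near. So the final partition has at most $Ch^{-d}$ cubes. They have side larger than $h/2$, and hence generation at most $P$.

Let $Q$ be one of them, with side $l$. Its parent is near, so there is $x_Q$ with $|y-\Phi_t(x_Q)|\le Cl$ on $T\times Q$. On $T\times Q$ let $f^*$ be $A_tD_i^{-1}y$ plus the Taylor polynomial of degree $\kappa$ of $t\mapsto\rho(t,x_Q)$ at $t_T$. By \eqref{rho} and Lemma~\ref{lshift}(a), its coefficients are $O(\tau^{-1/2}\log n)$, so $f^*\in\cP_T^K$. The Taylor error is at most $C\tau^{-1/2}(N\lambda^2)^{-\kappa-1}\le C/n$. The left side of \eqref{key} is therefore at most
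\[
|\rho(t,x_Q)-\rho(t,x)|+\frac Cn\le C\tau^{r/2}\big(|y-\Phi_t(x)|+l\big)+\frac Cn .
\]
Note that $\tau^{r/2}|y-\Phi_t(x)|=\tau^{r/2}|D_iz|\le|z|$.

If $l>2C_1h$, the cube is not near, so $|y-\Phi_t(x)|\ge l-C_1h\ge l/2$ for every $x$. Then \eqref{key} holds on $Q$ with $\delta=C/n$. If $l\le2C_1h$, the cube is of the second kind and \eqref{key} holds with $\delta=Ch$.

\end{document}
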